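# Quantum revivals in extended atomic and molecular Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines when and how the Gross-Pitaevskii equation fails during the resonant conversion of a uniform atomic condensate into molecules. The multimode master equation, with kinetic energy, collisions and weak losses, is analysed on a lattice of any dimension $d$. The results are proved in the limit of many atoms per cell, $N\to\infty$, uniformly in the volume. The atoms revive at the time $(\ln N+\beta\ln\ln N)/2\lambda+\text{const}$, where $\lambda$ is the largest dissociation gain. The exponent $\beta$ equals $d/2$, $d/4$ or $1/2$ according to whether one combination of the collision strengths is negative, zero or positive. The limits of all local equal-time correlations during the revival are identified. In the first two cases they are explicit, and up to about 64% of the atoms return when the semiclassical theory predicts none. In the third case the revival grows from a shell of nonzero momenta.

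## I. Introduction

Bose stimulation allows an atomic condensate to be converted coherently into molecules. This "superchemistry" was first modelled with the Gross-Pitaevskii equation (GPE) [1], and collective reactions of this kind have since been observed [2]. As in second harmonic generation [3], the converted state is unstable, so quantum noise can change the populations. Hope and Olsen found this effect in one dimension [4]. Hope then showed with positive-P simulations that it survives in three dimensions with collisions and losses, and that it is favoured by low density and strong coupling [5]. Those calculations cover particular parameters and end when the trajectories become unstable.

Analytical descriptions of the nonlinear stage have concentrated on a few modes, where the delay is logarithmic in the total particle number [6,7]. Averaging a classical pulse over a Gaussian seed is an old idea [8], and Xing and Ralph have recently obtained accurate depletion profiles for three modes by resummation [9]. However, noncondensate modes are known to be important in an extended gas [10]. On the rigorous side, mean-field dynamics has recently been derived at high density and arbitrary volume on fixed time intervals [11]. A revival lies outside every such interval.

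This paper derives the revival time and the state during the revival from the multimode master equation, with no upper limit on the volume. The closest precedent for the form of the answer is the work of Hairer, Lê and Rosati on the classical Allen-Cahn equation [12], where a Gaussian seed and an iterated logarithm also occur. The distinction between amplification at zero momentum and on a shell is familiar from the linear theory of spinor condensates [13].

Sec. II describes the model and represents it exactly by random trajectories. Sec. III examines the GPE and its linearisation. In Sec. IV the main theorem is stated and proved, and its dependence on density and coupling is discussed.

## II. Model

The model is that of Ref. [5] after elimination of the excited molecular states, with the trap replaced by a periodic box. As in that work, the fields are placed on a grid. It has $L^d$ cells of side $\ell$. For initial atomic density $n$, atom-molecule coupling $\chi$ and atomic mass $m_a$, define

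$$
N=\frac1\epsilon=n\ell^d,\qquad \Omega=\chi\sqrt{n/2},\qquad \ell_\chi^2=\frac{\hbar}{2m_a\Omega},\qquad J=\frac{\ell_\chi^2}{\ell^2}.
$$

Time is measured in units of $1/\Omega$ and fields in units of $\sqrt n$. The atomic and molecular operators then obey $[\hat a_x,\hat a_y^\dagger]=[\hat b_x,\hat b_y^\dagger]=\epsilon\delta_{xy}$. With $(Ka)_x=J\sum_{y\sim x}(a_x-a_y)$, the Hamiltonian in a rotating frame is

$$
\hat H=\sum_x :\hat a_x^\dagger(K\hat a)_x+\tfrac12\hat b_x^\dagger(K\hat b)_x+h(\hat a_x,\hat b_x)+\Delta\,\hat b_x^\dagger\hat b_x:\,,
$$

$$
h=-\Big(\frac{u_a}2+\frac{u_b}8\Big)|a|^2-\frac{u_b}2|b|^2+\frac{u_a}2|a|^4+u_{ab}|a|^2|b|^2+\frac{u_b}2|b|^4+\sqrt2\,\mathrm{Re}(\bar a^2b).
$$

The $u$'s are the collision strengths multiplied by $n/\hbar\Omega$, and $u_a$ includes the nonlinear light shift. The two-photon detuning is $\delta_0+\Delta$, where $\delta_0=u_a-u_b/4$. The master equation is

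$$
\dot\rho=-\frac i\epsilon[\hat H,\rho]+\frac1\epsilon\sum_{x,c}\gamma_c\Big(\hat c_x\rho\hat c_x^\dagger-\tfrac12\{\hat c_x^\dagger\hat c_x,\rho\}\Big),\qquad c\in\{a,b,a^2,b^2,ab\}. \tag{1}
$$

Initially the atoms are in a uniform coherent state with $|a_x|=1$, and there are no molecules. The atomic fraction is $F(t)=\langle\hat a_x^\dagger\hat a_x\rangle$.

Throughout, $d$, $J>0$ and the $u$'s are fixed, with

$$
u_b\ge0,\qquad \kappa:=\frac{u_a}2-\frac{u_{ab}}2+\frac{u_b}8\in(-1,1),\qquad \kappa<4J. \tag{2}
$$

The losses satisfy $\gamma:=\max_c\gamma_c\le N^{-1/2-\sigma}$ for a fixed $\sigma>0$.

The pair $z_x=(a_x,b_x)$ is regarded as a vector in $\mathbb R^4$, and fields are extended periodically to $\mathbb Z^d$. Lattice distances use the maximum norm, and $\|\cdot\|_p=(\mathbb E|\cdot|^p)^{1/p}$. Constants $C$ may depend on $p$ and other fixed parameters. They never depend on $N$, $L$, the site, or the scale $S$ used below.

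### A. Derivation of exact stochastic equations

Without offset and losses, the GPE is $\dot z=v(z)$, where

$$
v(z)_x=-i\big((Ka)_x+\partial_{\bar a}h,\ \tfrac12(Kb)_x+\partial_{\bar b}h\big).
$$

Its on-site terms conserve $n_x=|a_x|^2+2|b_x|^2$. The full GPE also contains $v_\Delta=(0,-i\Delta b)$ and a loss drift $v_\gamma$ which decreases $n_x$. Its atomic fraction is denoted by $F_{\rm GP}$.

Let $P_t$ be the Husimi function of $\rho(t)$, convolved with a Gaussian of variance $\epsilon/2$ in each real coordinate. This is the Cahill-Glauber function of order $-3$ [14], and it is a strictly positive probability density. A coherent state has variance $\epsilon$ per coordinate. The operator correspondences are

$$
\hat a\rho\leftrightarrow(a+2\epsilon\partial_{\bar a})P,\qquad \hat a^\dagger\rho\leftrightarrow(\bar a+\epsilon\partial_a)P,
$$

together with their conjugates. Normally ordered moments differ from those of $P_t$ by $O(\epsilon)$ times lower moments. Equation (1) never increases the total atom number, so it is well defined and all moments are finite.

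The correspondences give $\partial_t\mathbb E\Psi=\mathbb E\mathcal L\Psi$ for a test function $\Psi(z)$, with

$$
\mathcal L=(v+v_\Delta+v_\gamma)\cdot\nabla-\frac{3\epsilon}4\sum_{ij}(\partial_jv_i)\partial_i\partial_j+\sum_x\sum_{1\le|\alpha|\le4}c_\alpha(z_x)\partial_x^\alpha. \tag{3}
$$

Each $c_\alpha$ is a polynomial of degree at most $|\alpha|$. Its coefficients are $O(\epsilon)$, $O(\epsilon\gamma+\epsilon^2)$, $O(\epsilon^2)$ and $O(\epsilon^3)$ for $|\alpha|=1,2,3,4$ respectively.

To check this, note that each term of Eq. (1) has at most four field operators. Replacing $j$ of them by derivatives, of which $|\alpha|$ act on $\Psi$, gives a factor $\epsilon^{j-1}$ and degree at most $4-2j+|\alpha|$. Terms with $\alpha=0$ cancel by trace conservation, and $j=1$ gives the drift. The Hamiltonian part of the Wigner generator has no second derivatives. Smoothing replaces $z$ by $z-\frac{3\epsilon}4\nabla$ in that generator, which produces the displayed second-order term. Hopping does not contribute to it, because its Jacobian is antisymmetric.

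The revival time $T$ is defined in Eq. (13). The next lemma uses only that $T$ is of order $\ln N$ and that $\Delta=O(\sqrt\epsilon)$.

**Lemma 1.** There is a random absolutely continuous path $z(t)$, $0\le t\le2T$, with law $P_t$ at each time, such that for all $p<\infty$

$$
\dot z=v(z)+\xi(t),\qquad \|z_x(t)\|_p\le CT^C,\qquad \|\xi_x(t)\|_p\le CT^C\sqrt\epsilon. \tag{4}
$$

*Proof.* For $S\ge1$ set $\mathcal M=\sum_y e^{-|y-x|/S}(1+n_y)$. Hopping moves particles between neighbouring sites, whose weights differ by a factor of at most $e^{1/S}$. The total drift of $\mathcal M$ is therefore at most $C\mathcal M/S$. By the degree bounds, the other terms of Eq. (3) applied to $\mathcal M^p$ are at most $C\epsilon\mathcal M^p$ for integer $p$. Gronwall's inequality with $S=T$ gives the bound on $z_x$.

Next, $P^{-1}\partial^\alpha P$ equals $(\epsilon/2)^{-|\alpha|/2}$ times the conditional expectation, given $z$, of a Hermite polynomial in the standardised smoothing variables. Jensen's inequality gives

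$$
\|P^{-1}\partial^\alpha P\|_p\le C\epsilon^{-|\alpha|/2},
$$

independently of the number of modes.

Every correction in the equation for $P$ has the form $\pm\partial_i\partial^{\alpha'}(cP)$. It is thus a transport term with velocity $\mp P^{-1}\partial^{\alpha'}(cP)$ in coordinate $i$. For a term of order $k=|\alpha'|+1$, this velocity has norm at most

$$
CT^C\epsilon^{\max(1,k-1)-(k-1)/2}\le CT^C\sqrt\epsilon .
$$

Let $\xi$ be the sum of these velocities and $v_\Delta+v_\gamma$. Then $\partial_tP+\nabla\cdot[(v+\xi)P]=0$.

The superposition principle [15] states that a weakly continuous family of probability measures solving a continuity equation, with velocity square integrable against $P_t\,dt$, is the family of marginals of a random integral curve. This gives the path. ∎

Continuity equations for Husimi functions are well known [16]. The purpose of the extra smoothing is to bound every moment of the forcing.

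The weighted number $\mathcal M$ also gives a bound along each path. Let $1\le S\le T$, and take an interval in $[0,2T]$ which starts at $t_0$ and has length at most $2S$. Integrating $\dot{\mathcal M}\le C\mathcal M/S+C\sum_ye^{-|y-x|/S}|z_y||\xi_y|$ shows that, for $p\ge2$ and any constant vector $z^\circ$ with $|z^\circ|\le1$,

$$
\sup_t|z_x(t)|^2\le CS^d+\Xi_x,\qquad \|\Xi_x^{1/2}\|_p\le CS^{d/2}\sup_y\|z_y(t_0)-z^\circ\|_p+CT^C\epsilon^{1/4}. \tag{5}
$$

## III. Semiclassical superchemistry

Let $\zeta(t)$ be the uniform solution of $\dot z=v(z)$ which is purely atomic at $t=0$. Write $f=|a|^2$ and $\theta=\arg(\bar a^2b)$. On $n_x=1$,

$$
h=-\frac{u_b}8-\kappa f(1-f)+f\sqrt{1-f}\cos\theta,\qquad \dot f=2f\sqrt{1-f}\sin\theta .
$$

Conservation of $h$ gives $\dot f^2=4f^2(1-f)[1-\kappa^2(1-f)]$. Since $\dot b(0)\ne0$,

$$
f(t)=\frac{\lambda_0^2}{\lambda_0^2+\sinh^2\lambda_0t},\qquad \lambda_0=\sqrt{1-\kappa^2}. \tag{6}
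$$

The conversion is complete and there is no revival. As $|\dot b|\le Cf$, the orbit approaches a stationary molecular state in both time directions. The symmetry $(a,b)\to(e^{i\varphi}a,e^{2i\varphi}b)$ is used to choose the initial phase so that

$$
|\zeta(t)-z_*|\le Ce^{-\lambda_0t},\qquad z_*=(0,i/\sqrt2).
$$

Let $A(t)$ and $A_*$ be the linearisations of $v$ at $\zeta(t)$ and $z_*$, and let $U(t,s)$ be the propagator of $A(t)$. In Fourier space they are $4\times4$ matrices depending on $\omega_k=2J\sum_i(1-\cos k_i)$. The molecular block of $A_*$ has eigenvalues $\pm i[(\omega/2)(\omega/2+u_b)]^{1/2}$. The atomic block is

$$
\dot a=-i(\omega-\kappa)a+\bar a,
$$

with eigenvalues $\pm\lambda(\omega)=\pm[1-(\omega-\kappa)^2]^{1/2}$. The largest gain $\lambda$ occurs at $\omega_*=\max(\kappa,0)$. Thus $\lambda=\lambda_0$ for $\kappa\le0$, and $\lambda=1$ for $\kappa\ge0$.

Two properties of $U$ are needed. First, for each $\lambda'>\lambda$ there are $\mu>0$ and $C_0\ge1$ such that, on $\mathbb Z^d$,

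$$
\sum_ye^{\mu|x-y|}|U_{xy}(t,s)|\le C_0e^{\lambda'(t-s)},\qquad t\ge s\ge0. \tag{7}
$$

Indeed, for $k$ in a thin complex strip the eigenvalues of $A_*$ have real parts below $\lambda'$. Compactness gives $|e^{tA_*}|\le Ce^{\lambda't}$ there, and the integrable perturbation $A(t)-A_*$ changes only the constant. Shifting the Fourier contour proves Eq. (7), and also the same bound for $e^{(t-s)A_*}$.

Second, uniformly for $\omega$ near $\omega_*$,

$$
e^{-\lambda(\omega)t}U(\omega;t,0)\to\mathbf e(\omega)\mathbf q(\omega)^{\mathsf T}\qquad(t\to\infty). \tag{8}
$$

Here $\mathbf e(\omega)$ is the unit unstable eigenvector, and $\mathbf q(\omega)$ is continuous and nonzero. The convergence follows from Duhamel's formula, because $e^{t(A_*-\lambda(\omega))}$ tends to a rank-one projector and $A-A_*$ is integrable. If the evolution is started at a large time $s$, the corresponding limit is within $O(e^{-\lambda_0s})$ of that projector. Invertibility of $U(\omega;s,0)$ then gives $\mathbf q\neq0$. Below, $\mathbf e$ and $\mathbf q$ denote the values at $\omega_*$.

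For $\kappa\le0$, the vector $\mathbf q$ can be found exactly. Near $z_*$ the orbit obeys $\dot a=i\kappa a+\bar a+O(|a|^3)$, so Eq. (6) gives

$$
\zeta(t)=z_*+2\lambda e^{-\lambda t}\mathbf e_s+O(e^{-2\lambda t}),
$$

where $\mathbf e_s$ is a unit stable eigenvector. The two atomic eigenvectors $e^{i\varphi}$ satisfy $e^{-2i\varphi}=\pm\lambda-i\kappa$. Hence $|(i\mathbf e_s)\cdot\mathbf e|=\lambda$, and the sign of $\mathbf e$ is chosen to make this product positive.

The linearised energy $\nabla h(\zeta)\cdot\delta z$ is conserved for uniform perturbations, and $\nabla h(\zeta)=2i\dot\zeta$. Evaluating it as $t\to\infty$ gives

$$
\lim_{t\to\infty}e^{-\lambda t}U(0;t,s)=-\frac{\mathbf e\,\nabla h(\zeta(s))^{\mathsf T}}{4\lambda^3},\qquad |\mathbf q|^2=\frac{2+\delta_0^2}{16\lambda^6}. \tag{9}
$$

A phase rotation of $\zeta$ also gives an outgoing orbit $\tilde\zeta=(\tilde a,\tilde b)$, which satisfies, for all real $t$,

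$$
|\tilde a(t)|^2=f(t),\qquad |\tilde\zeta(t)-z_*-2\lambda e^{\lambda t}\mathbf e|\le Ce^{2\lambda t}. \tag{10}
$$

Finally, the amplified band narrows with time. Near its maximum, $2[\lambda-\lambda(\omega_k)]$ is asymptotic to $2|\kappa|J|k|^2/\lambda$, $J^2|k|^4$ or $(\omega_k-\kappa)^2$ for negative, zero or positive $\kappa$. Laplace's method on a neighbourhood of the maximum gives

$$
\int\frac{d^dk}{(2\pi)^d}e^{2[\lambda(\omega_k)-\lambda]t}\sim I\,t^{-\beta}, \tag{11}
$$

where

$$
(\beta,I)=\begin{cases}
\Big(\dfrac d2,\ \Big[\dfrac{\lambda}{8\pi|\kappa|J}\Big]^{d/2}\Big),&\kappa<0,\\[3mm]
\Big(\dfrac d4,\ \dfrac{\Gamma(d/4)}{2\Gamma(d/2)(4\pi J)^{d/2}}\Big),&\kappa=0,\\[3mm]
\Big(\dfrac12,\ \sqrt\pi\,\nu(\kappa)\Big),&\kappa>0.
\end{cases} \tag{12}
$$

Here $\nu(\kappa)=(2\pi)^{-d}\int\delta(\omega_k-\kappa)\,d^dk$ is the density of states. The condition $0<\kappa<4J$ makes $\kappa$ a regular value of $\omega_k$.

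## IV. Quantum superchemistry

Define the revival time

$$
T=\frac1{2\lambda}\left[\ln N+\beta\ln\frac{\ln N}{2\lambda}+\ln\frac{16\lambda^2}{I|\mathbf q|^2}\right]. \tag{13}
$$

The offset from resonance is taken to be $\Delta=16\lambda^4m\,e^{-\lambda T}$, with $m$ fixed.

Define also a real Gaussian seed $X$ on $\mathbb Z^d$. For $\kappa\le0$ it is $X_x=Z+m$, where $Z$ is a single standard normal variable. For $\kappa>0$ it is the centred random wave with covariance

$$
\mathbb EX_0X_x=\frac1{\nu(\kappa)}\int\frac{d^dk}{(2\pi)^d}\,\delta(\omega_k-\kappa)e^{ik\cdot x}.
$$

**Theorem.** Under the assumptions of Sec. II, let $N\to\infty$ with any $L=L(N)\ge\ln N$.

(i) Uniformly for $0\le t\le T$,

$$
|F(t)-F_{\rm GP}(t)|\le Ce^{-2\lambda(T-t)}+o(1).
$$

(ii) Given $X$, there is an almost surely unique solution $z^\infty$ of $\dot z=v(z)$ on $\mathbb Z^d\times\mathbb R$ such that, for every finite $p$ and $\tau_0$,

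$$
\sup_{x,\,\tau\le\tau_0}\|z_x^\infty(\tau)\|_p<\infty,\qquad \|z_x^\infty(\tau)-z_*-2\lambda e^{\lambda\tau}X_x\mathbf e\|_p\le Ce^{3\lambda\tau/2}\quad(\tau\le0). \tag{14}
$$

For every real $\tau$, each normally ordered moment at fixed sites and time $T+\tau$ converges to the corresponding moment of $z^\infty(\tau)$.

(iii) If $\kappa\le0$, then $z_x^\infty(\tau)$ is $(\mathrm{sgn}(X)\,\tilde a,\tilde b)$ evaluated at $\tau+\lambda^{-1}\ln|X|$. In particular,

$$
F(T+\tau)\to F_\infty(\tau)=\mathbb E\,\frac{\lambda^2}{\lambda^2+\sinh^2(\lambda\tau+\ln|Z+m|)}. \tag{15}
$$

By contrast, $F_{\rm GP}(T+\tau)\to f(\tau+\lambda^{-1}\ln|m|)$, which is read as zero when $m=0$.

(iv) If $\kappa>0$, then $F_{\rm GP}(T+\tau)\to0$, while

$$
\lim_{N\to\infty}\langle\hat a_0^\dagger\hat a_x\rangle_{T+\tau}=4e^{2\tau}\big[\mathbb EX_0X_x+O(e^{\tau/2})\big]\qquad(\tau\le0).
$$

For $d\ge2$ and every $\tau$, the limiting atomic field has no zero-momentum condensate: its averages over growing boxes tend to zero in mean square.

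Since $L(N)$ is otherwise arbitrary, the convergence is uniform over $L\ge\ln N$. The volume may therefore be sent to infinity first.

The proof follows the deviation $\phi=z-\zeta$, which satisfies

$$
\dot\phi=A(t)\phi+G(\phi)+\xi,\qquad |G(\phi)_x|\le C|\phi_x|^2(1+|\phi_x|). \tag{16}
$$

It uses $e^{\lambda T}=N^{1/2+o(1)}$ repeatedly.

### A. Analytical methods

In a sufficiently large system some sites always have large fluctuations. The usual continuity argument for a nonlinear instability [17] must therefore be made local.

**Lemma 2.** Fix $\lambda'>\lambda$. For large $S$, let $M=S^{d+1}$, and let $B$ be the box of radius $R_0=\lceil2M^2S^2\rceil$ about $x$. Suppose that $\dot w=A(t)w+\Phi$ on an interval $[t_0,t_1]\subset[0,\infty)$ of length at most $S$, and that throughout $B$

$$
|w_y|\le M,\qquad |\Phi_y|\le M|w_y|^2+r(t).
$$

Set

$$
D=e^{\lambda'(t_1-t_0)}\Big(\max_B|w_y(t_0)|+e^{-S^2}\Big)+\int_{t_0}^{t_1}e^{\lambda'(t_1-t)}r(t)\,dt .
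$$

If $D\le S^{-d-3}$, then $|w_x(t_1)|\le3C_0D$.

*Proof.* Place the origins of space and time at $x$ and $t_0$, and put $D_0=e^{-\lambda't_1}D$. Set $w$ to zero for $|y|\ge R_0$. This adds a source of size at most $CM$ on $|y|=R_0-1$ and $|y|=R_0$. Introduce the shrinking weight

$$
\psi_y(t)=\min\{1,e^{-\mu(|y|-R(t))}\},\qquad R(t)=M^2S(S-t).
$$

For $s\le t$ it obeys $\psi_{y'}(t)\le e^{\mu|y'-y|}\psi_y(s)$. When $|y|>R(s)$, this holds with an additional factor $e^{-\mu M^2S(t-s)}$.

Let $W(t)=\sup_{s\le t}\max_y e^{-\lambda's}\psi_y(s)|w_y(s)|$. In Duhamel's formula, use the quadratic bound on $\Phi_y$ for $|y|\le R(s)$, and use $M|w_y|^2\le M^2|w_y|$ elsewhere. The weighted boundary source contributes at most $CMSe^{-\mu(R_0/2-1)}\le D_0$. Equation (7) gives

$$
W\le C_0\Big[2D_0+MSe^{\lambda't_1}W^2+\frac W{\mu S}\Big].
$$

Since $MSD\le1/S$, the bound $W\le4C_0D_0$ implies $W\le3C_0D_0$ for large $S$. Initially $W\le D_0$, so continuity completes the proof. ∎

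**Lemma 3.** For every $\eta>0$ and $p<\infty$,

$$
\|\phi_x(t)\|_p\le CN^\eta\sqrt\epsilon\,e^{\lambda t},\qquad 0\le t\le3T/4 .
$$

*Proof.* Apply Lemma 2 on $[0,t]$ with $S=T$, $w=\phi$, $r=\max_B|\xi_y|$ and $\lambda'$ close to $\lambda$. Every moment norm of $D$ is at most $CT^C\sqrt\epsilon\,e^{\lambda't}$, which is bounded by a negative power of $N$.

By Eqs. (5) and (16), the hypotheses of Lemma 2 hold unless $D>T^{-d-3}$ or $\max_B\Xi_y>1$. Markov's inequality at arbitrarily high order makes the probability of these events smaller than any power of $1/N$. Their contribution is negligible by Eq. (4) and Hölder's inequality. ∎

### B. Amplification of the vacuum noise

For $t\ge T/2$, let $Y(t)=U(t,T/2)\phi(T/2)$ be the linear continuation of the fluctuations.

**Lemma 4.** For $T/2\le t\le T$, $\|Y_x(t)\|_p\le Ce^{-\lambda(T-t)}$. The finite-dimensional distributions of $Y_x(T+\tau)$, $\tau\le0$, converge to those of $2\lambda e^{\lambda\tau}X_x\mathbf e$.

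*Proof.* Consider a finite sum $\Theta=\sum_je^{\lambda(T-t_j)}\mathbf c_j\cdot Y_{x_j}(t_j)$ with $t_j\in[T/2,T]$. It is the value at $t=T/2$ of $\Theta(t)=g(t)\cdot\phi(t)$, where, on the periodic lattice,

$$
g(t)=\sum_je^{\lambda(T-t_j)}U(t_j,t)^{\mathsf T}\mathbf c_j\delta_{x_j},\qquad \dot g=-A^{\mathsf T}g .
$$

Equation (7) gives $\sum_x|g_x(t)|\le CN^\eta\epsilon^{-1/2}e^{-\lambda t}$. Lemma 3 then gives $\|\Theta(t)\|_p\le CN^{2\eta}$ for $t\le T/2$.

Apply Eq. (3) to $\Theta(t)^p$. The linear drift cancels against $\dot g$, leaving

$$
\frac d{dt}\mathbb E\Theta^p=p\,g\cdot v_\Delta(\zeta)\,\mathbb E\Theta^{p-1}+\frac{p(p-1)}2\,\frac{3\epsilon}4\frac{d|g|^2}{dt}\,\mathbb E\Theta^{p-2}+O\big(N^{C\eta-\min(1/4,\sigma)}\big). \tag{17}
$$

Up to factors $N^{C\eta}$, the omitted terms have the following sizes:

- The nonlinearity $G$ contributes $\sqrt\epsilon\,e^{\lambda t}\le N^{-1/4+o(1)}$.
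- The loss drift contributes $\gamma/\sqrt\epsilon\le N^{-\sigma}$.
- The terms $c_\alpha$, and the replacement of $z$ by $\zeta$ in $v_\Delta$ and $\nabla v$, contribute $\sqrt\epsilon$.

Without its error, Eq. (17) is the recursion for Gaussian moments. The initial variable $\Theta(0)$ is exactly Gaussian, with mean zero and variance $\epsilon|g(0)|^2$. Induction on $p$, with $\eta$ sufficiently small, shows that each moment of $\Theta$ differs by $o(1)$ from that of a Gaussian with

$$
\text{mean}=\int_0^{T/2}g\cdot v_\Delta(\zeta)\,dt,\qquad \text{variance}=\frac\epsilon4\big(|g(0)|^2+3|g(T/2)|^2\big). \tag{18}
$$

The estimates are uniform in the $t_j$, and $\epsilon|g(T/2)|^2\to0$.

The remaining variance is evaluated by Parseval's identity and Eq. (8). Modes outside a neighbourhood of $\omega_*$ have strictly smaller gain and are negligible. The spacing $2\pi/L$ is much smaller than $T^{-1/2}$, so the sum over the remaining modes has the asymptotics of Eq. (11). The Gaussian variance for $e^{\lambda(T-t)}\mathbf e\cdot Y_x(t)$ is therefore

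$$
\frac\epsilon4|\mathbf q|^2I\,t^{-\beta}e^{2\lambda T}\,[1+o(1)]=4\lambda^2(T/t)^\beta\,[1+o(1)].
$$

The variances perpendicular to $\mathbf e$ vanish. The normalised spectral weight concentrates at $k=0$ for $\kappa\le0$, and converges to the normalised measure $\delta(\omega_k-\kappa)\,d^dk$ for $\kappa>0$. This gives the stated covariances at times $T+\tau$.

The mean involves only $k=0$. For $\kappa>0$ it vanishes in the limit, because $\lambda_0<\lambda$. For $\kappa\le0$, use Eq. (9), the bound $|U(0;t,s)|\le Ce^{\lambda(t-s)}$, and

$$
\int_0^\infty\nabla h(\zeta)\cdot v_\Delta(\zeta)\,ds=-\Delta\int_0^\infty\frac{d|b|^2}{ds}\,ds=-\frac\Delta2 .
$$

By dominated convergence, the mean of $e^{\lambda(T-t)}Y_x(t)$ tends to $\Delta e^{\lambda T}\mathbf e/8\lambda^3=2\lambda m\,\mathbf e$. Both assertions now follow, since a Gaussian law is determined by its moments. ∎

### C. The nonlinear revival

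The factor $N^\eta$ in Lemma 3 is too large to resolve the revival. It is removed by repeatedly halving the time that remains before $T$.

**Lemma 5.** For each $p\ge2$ there is an $s_0$, independent of $N$ and $L$, such that

$$
\mathcal E(s):=\sup_x\|\phi_x(T-s)-Y_x(T-s)\|_p\le e^{-3\lambda s/2},\qquad s_0\le s\le T/4 .
$$

Moreover, $\|z_x(t)\|_p\le C$ for $t\le T+\tau_0$, for any fixed $\tau_0$.

*Proof.* Suppose that $S\le T/2$ is large and $\mathcal E(S)\le e^{-3\lambda S/2}$. This holds for $S=T/2$, where $\mathcal E$ vanishes. Let $s\in[S/4,S/2]$, and apply Lemma 2 on $[T-S,T-s]$ with

$$
w=\phi-Y,\qquad \lambda'=1.1\lambda,\qquad r=\max_B\big(M|Y_y|^2+|\xi_y|\big).
$$

Since $T^C\sqrt\epsilon\le Ce^{-3\lambda S/2}$, Lemmas 1 and 4 give

$$
\|D\|_p\le CS^C\big[e^{1.1\lambda(S-s)-1.5\lambda S}+e^{-2\lambda s}\big]\le CS^Ce^{-1.9\lambda s}.
$$

The inductive hypothesis and Lemma 4 give $\|\phi_y(T-S)\|_p\le Ce^{-\lambda S}$. Also $T^C\epsilon^{1/4}\le Ce^{-0.95\lambda S}$. Equation (5) therefore yields

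$$
\|\Xi_y^{1/2}\|_p\le CS^Ce^{-1.9\lambda s}.
$$

Finally, integrating $\dot Y=AY$ gives $\|\sup_t|Y_y|\|_{2p}\le Ce^{-\lambda s}$ on this interval.

The hypotheses of Lemma 2 can fail only if $D>S^{-d-3}$, or if $\Xi_y>1$ or $\sup_t|Y_y|>1$ somewhere in $B$. Call this event $\mathcal B$. Markov's inequality and a union bound give

$$
\mathbb P(\mathcal B)^{1/p}\le CS^Ce^{-1.9\lambda s}.
$$

Outside $\mathcal B$, $|w_x(T-s)|\le3C_0D$. On $\mathcal B$, Eq. (5) still gives $|w_x|\le CS^{d/2}+\Xi_x^{1/2}+|Y_x|^2$. Hence

$$
\mathcal E(s)\le CS^Ce^{-1.9\lambda s}\le e^{-3\lambda s/2}
$$

whenever $S$ exceeds a constant depending on $p$. Induction over $S=T/2,T/4,\ldots$ proves the first assertion.

Together with Lemmas 3 and 4, this bounds the moments of $z$ up to time $T-s_0$. Equation (5) with $S=\max(s_0,\tau_0)$ and $t_0=T-S$ extends the bound to $T+\tau_0$. ∎

*Proof of the theorem.* Lemmas 1 and 5 bound all moments of $z_x(T+\tau)$ and its derivative on compact intervals of $\tau$. These processes are therefore tight, jointly with $\mathbf e\cdot Y_x(T)/2\lambda$, for locally uniform convergence at each site. The forcing vanishes in the limit. By Lemmas 4 and 5 and Fatou's lemma, every limit point is a pair $(z^\infty,X)$ which solves $\dot z=v(z)$ and satisfies Eq. (14).

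For uniqueness, let $w$ be the difference of two such solutions with the same $X$. Equation (14) implies

$$
\dot w=A_*w+\Phi,\qquad |\Phi_x|\le\Lambda_x|w_x|,\qquad \|\Lambda_x(\tau)\|_p\le Ce^{\lambda\tau}\quad(\tau\le\tau_0).
$$

Truncate $w$ to the box $B$ of radius $S^2$, with $S$ an integer, and use the weight $e^{-\mu|x|}$. Equation (7) with $\lambda'=1.1\lambda$ and Gronwall's inequality give

$$
|w_0(\tau_0)|\le C\exp\Big(1.1\lambda S+C\!\int_{-S}^{\tau_0}\!\max_B\Lambda_x\,d\tau\Big)\Big[\max_B|w_x(-S)|+e^{-\mu S^2}\!\int_{-S}^{\tau_0}\!\max_B|w_x|\,d\tau\Big].
$$

The integral in the exponent has expectation at most $CS^{2d/p}$. Taking $p>2d$ shows that it is $o(S)$ in probability. The square bracket has expectation at most $CS^Ce^{-3\lambda S/2}$. The right side thus tends to zero in probability as $S\to\infty$. The site and $\tau_0$ were arbitrary, so $w=0$ almost surely.

Any two limit laws can be coupled to be conditionally independent given $X$. Uniqueness shows that they coincide, and that $z^\infty$ is a measurable function of $X$. The uniform moment bounds turn convergence in law into convergence of moments, and the ordering corrections are $O(\epsilon)$. This proves (ii).

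The solution of the full GPE is itself a path of the form (4), with $\xi=v_\Delta+v_\gamma$. The same proof applies with zero variance in Eq. (18). Its seed is $m$ for $\kappa\le0$ and zero for $\kappa>0$.

For either path, Lemmas 3 to 5 give $\|\phi_x(t)\|_2=o(1)$ for $t\le3T/4$, and $\|\phi_x(t)\|_2\le Ce^{-\lambda(T-t)}$ for $3T/4\le t\le T$. On the latter interval $f(t)=o(1)$. This proves (i).

For $\kappa\le0$, the field stated in (iii) solves $\dot z=v(z)$. By Eq. (10) it satisfies Eq. (14), with remainder at most $Ce^{2\lambda\tau}X^2$. Uniqueness proves (iii).

For $\kappa>0$, the correlation formula follows from Eq. (14) with $p=2$. Uniqueness makes the map $X\mapsto z^\infty$ commute with translations, and makes its atomic component odd in $X$. That component therefore has mean zero. For $d\ge2$ the spectral measure of $X$ has no atoms, and a stationary Gaussian field with this property is ergodic [18]. The mean ergodic theorem completes (iv). ∎

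### D. Varying the coupling rate and the density

At $\kappa=m=0$ the average in Eq. (15) is elementary. Put $u=e^{-\tau}$, so that the integrand is $2u\,\partial_u[u^2/(u^2+Z^2)]$. Using

$$
\mathbb E\frac{u^2}{u^2+Z^2}=u\sqrt{\frac\pi2}\,e^{u^2/2}\,\mathrm{erfc}\frac u{\sqrt2},
$$

one obtains

$$
F_\infty=2u\left[(1+u^2)\sqrt{\frac\pi2}\,e^{u^2/2}\,\mathrm{erfc}\frac u{\sqrt2}-u\right]. \tag{19}
$$

This has a maximum of about $0.64$ near $u=0.8$, whereas the GPE gives zero. The curve is independent of the dimension, the kinetic energy and the volume.

For fixed collision strengths, $\kappa$ is proportional to $\sqrt n/\chi$. At fixed $\lambda\tau$, the integrand of Eq. (15) increases with $\lambda=\sqrt{1-\kappa^2}$. For $\kappa<0$, the limiting revival is therefore strictly higher at lower density or stronger coupling, and it approaches Eq. (19). This establishes for the uniform gas the trend inferred in Ref. [5]. Within this regime the height has no maximum at an intermediate density.

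The time of the revival shows its multimode origin. For $\kappa\le0$, Eq. (13) depends on $N$ and $J$, up to $o(1)$, only through $NJ^{d/2}=n\ell_\chi^d$, so the grid spacing drops out. In three dimensions without collisions,

$$
\Omega\,t_{\rm rev}=\frac12\ln\frac{1024\pi^2\,n\ell_\chi^3}{\Gamma(3/4)}+\frac38\ln\frac{\ln(n\ell_\chi^3)}2+o(1),\qquad n\ell_\chi^3=n^{1/4}\Big(\frac{\hbar}{\sqrt2\,m_a\chi}\Big)^{3/2}. \tag{20}
$$

Unlike the two-mode delay, this time cannot be increased by enlarging the system at fixed density.

The theorem also gives the width of the quantum resonance for $\kappa\le0$. For every finite $m\ne0$, the semiclassical revival reaches one and the quantum revival does not. Their difference vanishes uniformly in $\tau$ as $|m|\to\infty$, because $\ln|1+Z/m|\to0$ in probability and $f$ is bounded and uniformly continuous. The crossover therefore occurs at offsets of order $16\lambda^4e^{-\lambda T}$.

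In Ref. [5] the light shift cancels the atomic repulsion, while $u_{ab}<0<u_b$. These signs give $\kappa>0$, for which the revival in a uniform gas begins in pairs of atoms with kinetic energy $\hbar\Omega\kappa$ each. A two-mode model omits these states, and its gain $\lambda_0$ is smaller than the true gain $\lambda=1$.

## V. Conclusions

This paper has proved that quantum noise changes the populations of extended atomic and molecular condensates by a finite fraction, however large the volume. The GPE describes the populations until the time $T$ of Eq. (13) is approached. Around that time, all local equal-time correlations are those of a single nonlinear classical solution with a Gaussian seed. The sign of $\kappa$ decides whether this seed is locally uniform or a random wave.

The theorem assumes a uniform gas, a fixed ratio $\ell/\ell_\chi$ and weak losses. It does not cover harmonic traps, and it gives no convergence rate or uniformity as $\kappa\to0$. For $\kappa>0$ the saturated state is characterised uniquely, but not in closed form. Lemma 1 makes no use of translation invariance, so it may provide a starting point for the trapped problem.
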